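\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corattr}{Corollary \ref{attr}}
\numberwithin{equation}{section}

\begin{document}
\title{Chaos with and without Indecomposability on the Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Darji and Kato proved that a graph-like continuum carrying a homeomorphism of positive entropy contains an indecomposable continuum. We settle the corresponding question for invariant continua of homeomorphisms of the sphere. If the continuum has finitely many complementary domains, then positive entropy forces an indecomposable subcontinuum. In particular, this holds for every attractor in the plane, with no smoothness assumption. In general the implication is false. We construct a homeomorphism of the sphere which has positive entropy on a locally connected, hereditarily decomposable invariant continuum.
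\end{abstract}

\section{Introduction}
Indecomposable continua tend to appear wherever a low-dimensional dynamical system is chaotic. Barge and Martin \cite{bm} found them in the inverse limits of interval maps of positive entropy, and Barge and Diamond \cite{bd} extended this to graph maps. Mouron \cite{mouron} proved that an arc-like continuum with a homeomorphism of positive entropy contains an indecomposable continuum. Darji and Kato \cite{dk} obtained the same conclusion for $G$-like continua, where $G$ is any finite graph, and Kato \cite{kato} later refined their theorem. Some hypothesis on the space is needed, because the Cantor fan admits a homeomorphism of positive entropy. For arbitrary continua, Lipham \cite{lip2} recently showed that positive entropy yields uncountably many pairwise disjoint nondegenerate subcontinua.

Much of the interest in these results comes from the plane. The inverse limit of an interval map is an attractor of a plane homeomorphism \cite{bm2}. Homoclinic intersections produce indecomposable continua under suitable hypotheses \cite{barge}, and so do cofrontiers with more than one rotation number \cite{bg}. Li-Yorke chaos on a planar attractor does not \cite{bo}. This leads to the following question. \emph{If a homeomorphism of the sphere has positive entropy on an invariant continuum $X$, must $X$ contain an indecomposable continuum?} The theorems above do not decide this even for attractors. An attractor need not be $G$-like, the Cantor fan is itself planar, and without smoothness there need be no horseshoe.

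We show that the answer depends on the complement of $X$.

\begin{thmA}
Let $h$ be a homeomorphism of $\Sp$ and $X$ an invariant continuum with finitely many complementary domains. If $h|X$ has positive entropy, then $X$ contains an indecomposable continuum.
\end{thmA}

\begin{corattr}
Every attractor of a homeomorphism of the plane or the sphere on which the entropy is positive contains an indecomposable continuum.
\end{corattr}

Theorem~\ref{structure} gives more. It locates the indecomposable continua, and it applies to every ergodic measure which is not distal, including weakly mixing measures of zero entropy. The finiteness hypothesis cannot be removed.

\begin{thmB}
There are an orientation preserving homeomorphism $g$ of $\Sp$ and a locally connected, hereditarily decomposable invariant continuum $K$ such that $g|K$ has positive entropy.
\end{thmB}

As in \cite{mouron,dk}, the proof of Theorem A sets exponentially many independent patterns against a one-dimensional order. Here the order is that of the prime ends, and a theorem of Rutt \cite{rutt} supplies the indecomposable continuum.

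Theorem B is proved in three steps. In Section~\ref{tracks} we build a continuum $Y$, invariant under a north-south homeomorphism $T$, which has no indecomposable proper subcontinuum. In Section~\ref{time} we compose $T$ with a map that slides points along the arcs of $Y$. This creates entropy, although each gap between the arcs still drifts to the poles. In Section~\ref{general} we use that drift to pinch the gaps invariantly. The inductive scheme is in the spirit of Anosov and Katok \cite{ak} and of cutting and stacking. It was already known, without any dynamics, that a hereditarily decomposable plane continuum can contain composants of an indecomposable one; see the discussion in \cite{lip1}.

\section{Definitions and Notation}
A \emph{continuum} is a compact connected metric space. It is \emph{indecomposable} if it is nondegenerate and is not a union of two proper subcontinua. It is \emph{hereditarily decomposable} if it contains no indecomposable continuum. The \emph{composant} of a point is the union of the proper subcontinua containing it. A set $X$ is \emph{invariant} if $h(X)=X$. A family of sets is \emph{null} if for each $\eps>0$ only finitely many members have diameter greater than $\eps$. For the first four items below see \cite{nadler}.

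\begin{fact}\label{cont}\
\begin{enumerate}
\item Proper subcontinua of an indecomposable continuum are nowhere dense in it. Its composants are dense, pairwise disjoint and uncountable in number.
\item If a continuum maps onto an indecomposable continuum, then a minimal subcontinuum which maps onto it is indecomposable.
\item Every component of a proper closed subset of a continuum meets the boundary of that subset.
\item A continuum which, for every $\eps>0$, is a finite union of continua of diameter less than $\eps$ is locally connected. A locally connected continuum is not indecomposable.
\item \cite{moore} Collapsing each member of a null family of pairwise disjoint arcs in $\Sp$ to a point gives a sphere.
\end{enumerate}
\end{fact}

Let $W$ be a complementary domain of a nondegenerate continuum in $\Sp$, and let $\varphi$ map the unit disk conformally onto $W$. We identify the \emph{prime ends} of $W$ with the points of the unit circle. The \emph{impression} of a prime end is the cluster set of $\varphi$ at that point.

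\begin{fact}\label{prime}\
\begin{enumerate}
\item \cite{pom} Impressions are continua, they vary upper semicontinuously, and their union is $\partial W$. A homeomorphism $h$ of $\Sp$ induces a homeomorphism from the prime ends of $W$ to those of $h(W)$ which respects impressions.
\item \cite{rutt}, \cite[Theorem 2.2]{cmt} If $\partial W$ is an impression, then it is indecomposable or the union of two proper indecomposable subcontinua.
\end{enumerate}
\end{fact}

Let $\mu$ be an ergodic measure for a homeomorphism $h$ of a compact metric space. We write $(\Omega,\nu,\sigma)$ for its maximal distal factor, $\mu=\int\mu_\omega\,d\nu$ for the disintegration, and $Z_\omega$ for the support of $\mu_\omega$. Discarding a null set, we have $h(Z_\omega)=Z_{\sigma\omega}$. The next fact is part of the Furstenberg-Zimmer theory \cite{furst,glasner}.

\begin{fact}\label{fz}
For Borel sets $E,F$,
\[
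\frac1N\sum_{n=1}^N\int\big|\mu_\omega(E\cap h^{-n}F)-\mu_\omega(E)\,\mu_{\sigma^n\omega}(F)\big|^2d\nu\longrightarrow0 .
\]
If $\mu$ is not distal, then almost every $Z_\omega$ has more than one point. A measure of positive entropy is not distal. If $\mu$ is weakly mixing, then $\Omega$ is trivial.
\end{fact}

We compute topological entropy with $(n,\eps)$-separated sets.

\begin{fact}\label{bowen}\cite[Theorem 17]{bowen}
A factor map with finite fibers preserves topological entropy.
\end{fact}

\section{Finitely Connected Case}
In this section $h$ is a homeomorphism of $\Sp$ and $X$ is a nowhere dense invariant continuum with $p<\infty$ complementary domains. We fix an ergodic measure $\mu$ on $X$ which is not distal. We also fix a countable base of $\Sp$ closed under finite unions, and call its members \emph{basic}.

\begin{lem}\label{indep}
Let $E_1,\dots,E_r$ be open sets which all meet $Z_\omega$ for every $\omega$ in a set $\Omega_0$ of positive measure. For each $N$ there are $n_1<\dots<n_N$ and a positive measure set of $\omega$ such that $\sigma^{n_l}\omega\in\Omega_0$ for all $l$, and $Z_\omega$ meets
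\[
E_\phi=\bigcap_{l\le N}h^{-n_l}E_{\phi(l)}
\]
for every $\phi\in\{1,\dots,r\}^N$.
\end{lem}
\begin{proof}
Shrink $\Omega_0$ so that $\mu_\omega(E_i)\ge\delta>0$ on it for all $i$. We find inductively a set $\Omega_N$ of positive measure on which $\sigma^{n_l}\omega\in\Omega_0$ and $\mu_\omega(E_\phi)\ge\delta_N>0$. For $N=1$ take $n_1=0$. By ergodicity, the averages over $n$ of $\nu(\Omega_N\cap\sigma^{-n}\Omega_0)$ have a positive limit. By Fact~\ref{fz}, the averages of the measure of the set where
\[
|\mu_\omega(E_\phi\cap h^{-n}E_i)-\mu_\omega(E_\phi)\mu_{\sigma^n\omega}(E_i)|\ge\delta\delta_N/2\quad\text{for some }\phi,i
\]
tend to $0$. Hence some $n>n_N$ serves as $n_{N+1}$, with $\delta_{N+1}=\delta\delta_N/2$.
\end{proof}

\begin{lem}\label{mv}
A closed subset of $X$ has at most $p$ complementary domains. An intersection of $k$ subcontinua of $X$ has at most $kp$ components.
\end{lem}
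\begin{proof}
Since $X$ is nowhere dense, each complementary domain of a closed set $F\subseteq X$ contains one of $X$. By Alexander duality, $\dim\check H^1(F;\mathbb Q)\le p-1$. Let $A\subseteq X$ be closed with $c$ components and let $B\subseteq X$ be a continuum. The exact sequence
\[
\check H^0(A)\oplus\check H^0(B)\to\check H^0(A\cap B)\to\check H^1(A\cup B)
\]
shows that $A\cap B$ has at most $c+p$ components. Now use induction.
\end{proof}

\begin{lem}\label{hull}
For almost every $\omega$ there is a smallest subcontinuum $K_\omega$ of $X$ containing $Z_\omega$.
\end{lem}
\begin{proof}
Let $M_1$ be a minimal subcontinuum containing $Z_\omega$. Suppose that another subcontinuum $M_2$ contains $Z_\omega$ but not $M_1$. By minimality, no component of $M_1\cap M_2$ contains $Z_\omega$. So there are disjoint basic sets $E_1,E_2$, both meeting $Z_\omega$, with $M_1\cap M_2\subseteq E_1\cup E_2$.

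Fix $E_1,E_2$. The set of $\omega$ for which such continua $M_1,M_2\supseteq Z_\omega$ exist is analytic, hence measurable. If it has positive measure, apply Lemma~\ref{indep} and pull the continua back by $h^{-n_l}$. We get $2N$ subcontinua whose intersection contains $Z_\omega$ and lies in the disjoint union of the $2^N$ open sets $E_\phi$. This intersection has at least $2^N$ components, which contradicts Lemma~\ref{mv} for large $N$. As there are only countably many pairs $E_1,E_2$, the lemma follows.
\end{proof}

By uniqueness, $h(K_\omega)=K_{\sigma\omega}$. The set $K_\omega$ misses a given closed set exactly when some subcontinuum containing $Z_\omega$ does. Thus $\omega\mapsto K_\omega$ is measurable, and we may take it to be Borel.

\begin{lem}\label{impression}
For almost every $\omega$, the continuum $K_\omega$ is the impression of a prime end of one of its complementary domains.
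\end{lem}
\begin{proof}
An impression containing $Z_\omega$ is a subcontinuum of $K_\omega$ and so equals it. Suppose that no impression contains $Z_\omega$. By upper semicontinuity and compactness, there are an integer $m$ and basic sets $E_1,\dots,E_r$ meeting $Z_\omega$ with the following property.
\begin{itemize}
\item[$(*)$] The circles of prime ends of $K_\omega$ are covered by $m$ closed arcs, and for each arc there is an $i$ such that all its impressions miss $E_i$.
\end{itemize}
Fix $m,E_1,\dots,E_r$. Property $(*)$ asserts the existence of conformal maps and arcs satisfying Borel conditions, so the set of these $\omega$ is analytic. Suppose it has positive measure, and take $\omega$ and $n_1,\dots,n_N$ from Lemma~\ref{indep}.

Pulling back by $h^{-n_l}$ gives $N$ covers of the prime ends of $K_\omega$. The endpoints of their arcs cut the circles into at most $2mN+p$ closed pieces, each of which lies in one arc of every cover. The impressions belonging to one piece therefore meet $E_\phi$ for at most $(r-1)^N$ values of $\phi$. Every point of $K_\omega$ lies in an impression, because $K_\omega$ is nowhere dense and has finitely many complementary domains. Since $K_\omega$ meets every $E_\phi$, we obtain $r^N\le(2mN+p)(r-1)^N$. This fails for large $N$.
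\end{proof}

\begin{thm}\label{structure}
For almost every $\omega$, the smallest subcontinuum of $X$ containing the support of $\mu_\omega$ is indecomposable.
\end{thm}
\begin{proof}
By Lemma~\ref{impression} and Fact~\ref{prime}(2), we need only exclude that $K_\omega=A\cup B$ with $A,B$ proper and indecomposable. In that case neither $A$ nor $B$ contains $Z_\omega$. So there are basic sets $E_1,E_2$ meeting $Z_\omega$ with $E_1\cap B=E_2\cap A=\emptyset$. For fixed $E_1,E_2$ this defines an analytic set of $\omega$, since the indecomposable continua form a $G_\delta$ in the hyperspace.

If that set has positive measure, Lemma~\ref{indep} with $N=2$ gives one $K_\omega$ with two such decompositions $A_1\cup B_1=A_2\cup B_2$, where both $A_1\cap A_2$ and $A_1\cap B_2$ have interior in $K_\omega$. By Lemma~\ref{mv}, some component of $A_1\cap A_2$ has interior, so $A_1=A_2$ by Fact~\ref{cont}(1). Likewise $A_1=B_2$. Then $A_2=B_2=K_\omega$, a contradiction.
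\end{proof}

\begin{proof}[Proof of Theorem A]
If $X$ has interior, it contains a copy of every plane continuum. Otherwise the variational principle gives an ergodic measure of positive entropy on $X$, and Theorem~\ref{structure} applies.
\end{proof}

An \emph{attractor} is a set $\bigcap_{n\ge0}h^n(P)$, where $P$ is compact and $h(P)\subseteq\operatorname{int}P$.

\begin{cor}\label{attr}
Every attractor of a homeomorphism of the plane or the sphere on which the entropy is positive contains an indecomposable continuum.
\end{cor}
\begin{proof}
Work in $\Sp$ and take $P$ to be a compact surface. The numbers of components of $h^n(P)$ and of its complement do not depend on $n$. So the attractor has finitely many components, each with finitely many complementary domains. A power of $h$ preserves all the components and has positive entropy on one of them.
\end{proof}

The case of trivial $\Omega$ gives an analogue of the result of \cite{dk} on uniformly positive entropy.

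\begin{cor}
A nondegenerate, nowhere dense invariant continuum with finitely many complementary domains which is the support of a weakly mixing measure is indecomposable.
\end{cor}

\section{Tracks}\label{tracks}
We now begin the proof of Theorem B. A \emph{track} is a compact surface $N=U\cup A\cup V\cup B\cup C$ in the flat torus, of the following form. The union $U\cup A\cup V\cup B$ is an annulus $\mathbb S^1\times[0,1]$, cut by four cross segments into these four rectangles in this cyclic order. The rectangle $C$ is disjoint from $A$ and $B$, and its two ends are attached to $U$, one on each boundary circle of the annulus.

We call $U,V$ the \emph{disks} and $A,B,C$ the \emph{bands}. Each band has coordinates $(s,x)\in[0,1]^2$ and is attached along $s=0,1$. On $A$ and $B$, the coordinate $x$ is the second coordinate of the annulus. The arcs $x=\text{const}$ are \emph{fibers} and the arcs $s=\text{const}$ are \emph{ties}. A \emph{subband} is the union of the fibers over an interval of values $x$. The letter $a$ stands for crossing $A$ from $U$ to $V$, the letter $b$ for crossing $B$ from $V$ to $U$, and $c$ for crossing $C$ in a chosen direction. Words are never reduced.

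\begin{lem}\label{next}
Let $N$ be a track and $\eps>0$. Let $w=w_1a'w_2$ be a walk from $U$ to $U$ in the letters $a^{\pm1},b^{\pm1}$, where $w_1,w_2$ are nonempty and $a'$ goes from $U$ to $V$. Put $b'=w_2cw_1$ and $c'=ab$. There is a track $N'\subseteq\operatorname{int}N$ with these properties.
\begin{enumerate}
\item $U'\subseteq\operatorname{int}U$, $V'\subseteq\operatorname{int}V$, and the fibers of $A',B',C'$ follow the words $a',b',c'$.
\item $N'$ meets each band of $N$ in disjoint subbands, one for each occurrence of its letter in $a',b',c'$. Those coming from $w$ are ordered across the band as they are in $w$.
\item On these subbands the fibers of $N'$ run along fibers of $N$ and the ties of $N'$ lie in ties of $N$. All other ties of $N'$ lie in the interior of $U$ or $V$.
\item The disks and ties of $N'$ have diameter less than $\eps$.
\end{enumerate}
\end{lem}
\begin{proof}
We may assume that $c$ leaves $U$ through $x=1$ and returns through $x=0$. Choose $0<x_1<x_2<\dots<1$ and draw the $i$th letter of $w$ on the fiber $x_i$. Join it to the next letter by an arc in $U$ or $V$ along which $x$ increases strictly. In the same way, join the two ends of this path to the ends of a fiber of $C$. The result is a simple closed curve $\gamma$.

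Choose $x_*$ between the levels of the last letter of $w_1$ and the first letter of $a'$. The circle $\mathbb S^1\times\{x_*\}$ crosses $\gamma$ exactly once, inside $U$. Let $U'$ be a small rectangle about the crossing point. Let $V'$ be a small rectangle about a point of the joining arc which follows $a'$. Thicken the two remaining arcs of $\gamma$ and the remaining arc of the circle to thin bands, using the product structure of the old bands.
\end{proof}

Start with a track $N_1$ for which $ab$ and $c$ form a basis of the homology of the torus. Put
\[
m_0=1,\quad m_1=2000,\quad H_1=7m_1,\quad R_1=6,\quad\theta_1=H_1-10,\quad\kappa_1=2 .
\]
Take the infinite cyclic cover given by $ab\mapsto m_1$ and $c\mapsto1$. It is an open annulus, and adding two \emph{poles} makes it $\Sp$. On the lift of $N_1$ define a \emph{height} $y$, constant on disks and affine in $s$ on bands, as follows. The lifts of $U_1$ have the integer heights. The height rises by $H_1$ along $a$, falls by $H_1-m_1$ along $b$, and rises by $1$ along $c$. Let $T$ be the deck transformation with $y\circ T=y-1$, extended to fix the poles.

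In inductive steps we omit the index $k$, write a prime for the index $k+1$, and put $m^-=m_{k-1}$. Given stage $k$, let $J=m+2$ and choose an integer $G$ with $Gm\ge4H+90H(4J+2)$. For a large integer $L$, put
\[
Q=J(G+L+2),\qquad\kappa'=\kappa^{L+1},\qquad P=(ab)^La .
\]
Let $N_{k+1}$ be given by Lemma~\ref{next}, with $\eps=1/(k+1)$ and
\begin{align*}
a'&=(ab)^{2Q+G}\,P\,(P^{-1}P)^{\kappa'-1}\,ba,\\
b'&=a^{-1}(ab)^{-Q}\,c\,(ab)^{-Q}.
\end{align*}
We call the $\kappa'$ displayed occurrences of $P$ the \emph{passes} of $a'$. Set
\begin{gather*}
m'=(G+L+1)m+m^-,\qquad H'=(2Q+G+L+1)m+H,\\
R'=3H,\qquad\theta'=(2Q+G)m-R' .
\end{gather*}
Then $m'\ge4H$, $Qm\ge Jm'$ and $\gcd(m',m)=1$. We take $L$ so large that
\begin{equation}\label{rate}
(L+1)m\ge(1-2^{-k})m' .
\end{equation}
From $H'-m'=2Qm+H-m^-$ we get $2J+1\le H'/m'\le4J+2$ and $\theta'-(H'-m')\ge Gm-4H$. Hence at every stage, including the first,
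\begin{equation}\label{num}
H\ge(2m^-+5)m,\qquad H-m+30RH/m\le\theta\le H-R .
\end{equation}

Write $a_k(n)$ and $c_k(n)$ for the lifts of $A_k$ and $C_k$ which start at height $n$, and $b_k(n)$ for the lift of $B_k$ which follows $a_k(n)$. We call $n$ the \emph{index}, and we use these symbols also for the corresponding letters of a lifted word. Heights are constant on ties, and $Ta_k(n)=a_k(n-1)$. Induction on the words gives the following.
\begin{enumerate}
\item[(H1)] The band $a(n)$ goes from height $n$ to height $n+H$, and $b(n)$ goes from $n+H$ to $n+m$. Both stay between the heights of their ends. The band $c(n)$ goes from $n$ to $n+m^-$ and stays in $[n,n+H]$.
\item[(H2)] In a lift of $a'$ or $b'$, the only letter that comes within less than $m$ of the top height is the letter $a^{\pm1}$ at the top end. The same holds at the bottom.
\end{enumerate}

Let $Y$ be the intersection of the lifts of all $N_k$, together with the poles. Each lift of $N_k$ with the poles added is a continuum, so $Y$ is a $T$-invariant continuum. The subbands become thin and each of them eventually splits. Hence $Y$ meets every lifted band in the union of the fibers over a Cantor set.

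\begin{prop}\label{tame}
No proper subcontinuum of $Y$ is indecomposable.
\end{prop}
\begin{proof}
Let $M\subseteq Y$ be indecomposable. Let $\Sigma$ be the countable set consisting of the poles and the lifts of the two points $\bigcap U_k$ and $\bigcap V_k$. Choose a composant $\mathcal C$ of $M$ missing $\Sigma$. A continuum in $\mathcal C$ misses the lifted disks of $N_k$ for large $k$, so it lies in one fiber and is an arc or a point. Fix $z\in\mathcal C$. For all large $k$, the point $z$ lies in a lifted band of $N_k$, away from its ends. Let $F_k$ be the fiber through $z$.

\emph{Step 1: $F_k\subseteq M$.} No nonempty open subset of $M$ lies in an arc. As $\mathcal C$ is dense, there are points $z_i\in\mathcal C$ on distinct fibers with $z_i\to z$. Any three of them lie on an arc in $\mathcal C$. This arc leaves the fiber of the middle point through both ends, and so contains that fiber. Thus all but two of the fibers lie in $M$, and so does their limit $F_k$.

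\emph{Step 2: some $F_k$ reach arbitrarily far both up and down.} Since $c'=ab$, there are infinitely many $k$ for which $F_k$ is a fiber of a lift of $A_k$ or $B_k$. We consider only these $k$. In particular, $M$ is unbounded in height.

Suppose that for some $i$ and infinitely many $k$, the top height of $F_k$ is less than $y(z)+m_i$. We may assume that $F_i$ is defined. By repeated use of (H2), the point $z$ lies in the letter $a_i^{\pm1}$ at the top end of $F_k$. So the arcs of $F_k$ from $z$ to the top end all lie in one lift of $A_i\cup V_i$, and they end in lifts of $V_k$. The closure of their union is a subcontinuum of $M$ of bounded height, containing $z$ and a point of $\Sigma$. It is proper, which contradicts the choice of $\mathcal C$. Hence the top heights tend to $+\infty$. Similarly, the bottom heights tend to $-\infty$.

\emph{Step 3: $M=Y$.} Fix $j\ge3$, and let unprimed symbols refer to stage $j$. For some $k>j$, the fiber $F_k$ has a subarc which goes from height $-3H$ to height $3H$ and stays between them. The letter $c$ occurs only in the middle of $b'$, and its heights differ from those of both ends of $b'$ by at least $Qm-m^->6H$. So the subarc meets at most one occurrence of $c$.

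A walk without $c$ stays on one line $\cdots a(n)b(n)a(n+m)\cdots$ and crosses every letter between its ends. Consequently, for some $n_0$, the fiber $F_k$ crosses all $a(n)$ with $-H<n<n_0$ in one residue class modulo $m$, and all $a(n)$ with $n_0+m\le n<0$ in one residue class. By \eqref{num}, the interval $[m-H,-m]$ has length at least $(2m^-+3)m$. So it contains $m^-$ consecutive terms $n$ of a progression with difference $m$ such that $F_k$ crosses $a(n)$.

These $n$ represent every class modulo $m^-$, since $\gcd(m,m^-)=1$. The word $a(n)$ crosses $a_{j-1}(i)$ and $b_{j-1}(i)$ whenever $i\equiv n\pmod{m^-}$ and $n\le i<n+H-H_{j-1}$. As $H_{j-1}\le m/4$, the fiber $F_k$ crosses $a_{j-1}(i)$ and $b_{j-1}(i)$ for all $|i|\le m/2$. Every letter of stage $j-2$ occurs in $a_{j-1}$ or $b_{j-1}$. Hence $F_k$ crosses every lifted band of $N_{j-2}$ whose index has absolute value at most $m/4$. So $M$ meets all ties of these bands and the adjacent disks. Letting $j\to\infty$ shows that $M$ is dense in $Y$.
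\end{proof}

\section{Timetables}\label{time}
In this section we compose $T$ with a homeomorphism which slides points along fibers.

Let $\Gamma_k$ be the Cantor set with $Y\cap a_k(n)=[0,1]\times\Gamma_k$. The \emph{core} of $A_k$ is the shortest interval of values $x$ containing the subbands of $A_{k+1}$. By Lemma~\ref{next}(2), there are subbands of $B_{k+1}$ on both sides of the core. So there is a continuous function $\chi_k:[0,1]\to[0,1]$ which is $1$ on the core, constant on each component of $[0,1]\setminus\Gamma_k$, and $0$ on the two outer components.

Let $s_0,s_1\in(0,1)$. A \emph{push of order $k$} from $s_0$ to $s_1$ is a homeomorphism of one lift of $A_k$ of the form
\[
(s,x)\longmapsto\big((1-\chi_k(x))s+\chi_k(x)\psi(s),\,x\big),
\]
extended by the identity. Here $\psi$ is an increasing homeomorphism with $\psi(s_0)=s_1$, supported in a closed interval of $(0,1)$ slightly larger than the one between $s_0$ and $s_1$. The product of this interval with $[0,1]$ is the \emph{box} of the push. We always take the enlargement as small as needed. Every push preserves $Y$.

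We shall choose finitely many pushes of each order, with pairwise disjoint boxes. Let $h_k$ be the product of the pushes of order at most $k$, followed by $T$.

It is convenient to follow orbits in a frame moving with $T$. A \emph{position} is a tie $s$ of $a_k(0)$. To be at position $s$ at time $t$ means to lie in $T^t(s)$, at the actual height $y(s)-t$. \emph{Step $t$} leads from time $t$ to time $t+1$. A \emph{jump} at step $t$ is a push on $T^ta_k(0)$, and a step with no jump of order $k$ is \emph{idle}. A \emph{route} is a sequence of positions $s_t$ such that $h_k(T^t(s_t,x))=T^{t+1}(s_{t+1},x)$ for every $x$ in the core. All times are integers.

\begin{lem}\label{rest}
For each $y_0\in[m_k,H_k]$ there is a tie of $b_k(0)$ such that all heights before it are at least $y_0$ and all heights after it are at most $y_0+R_k$. If $k\ge2$, it can be chosen in a lifted disk of $N_{k-1}$.
\end{lem}
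\begin{proof}
This is clear for $k=1$. For $b'$, consider its initial point and its successive visits to $U$. Choose the last of these up to which all heights are at least $y_0$. If this is not the end of $b'$, then the next visit to $U$ has some height $n<y_0$, and all remaining letters have index at most $n$. Their heights are at most $y_0+H$.
\end{proof}

We call such a tie a \emph{rest}. It misses every box of order at most $k$.

\begin{prop}\label{table}
There are disjoint compact sets $W_1,W_2$ and finitely many pushes of each order, all with pairwise disjoint boxes, such that the following hold at each stage $k$.
\begin{enumerate}
\item The step $\theta$ and all steps outside $(0,H)$ are idle. If $k\ge2$, then $|y|\ge R_{k-1}-1$ on the boxes of order $k$.
\item There are positions $s^-,s^+$ such that the heights before $s^-$ are at most $1$ and those after $s^+$ are at least $H-1$. Each interval $[t,t+R]\subseteq[R+1,\theta]$ contains an interval $[t_0-1,t_1+1]$ such that the steps $t_0-1$ and $t_1$ are idle and some route goes from $s^-$ at time $t_0$ to $s^+$ at time $t_1$.
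\item There are $\kappa$ routes starting at time $\theta+1$, each from a position after which all heights are at least $\theta+R$. For any two of them there is a time in $(\theta,H]$ at which one is in $W_1$ and the other is in $W_2$.
\end{enumerate}
\end{prop}

The routes in (2) are \emph{climbs} and those in (3) are \emph{tours}. By (1) and (H1), the boxes of order $k$ lie in $\{|y|\le H_k\}$.

\begin{proof}
For $k=1$, let $s^-$ and $s^+$ have heights $1/2$ and $H-1/2$. Make a jump from $s^-$ to $s^+$ at each step in $(0,\theta)$ divisible by $3$. The two tours stay at the positions of heights $H-3$ and $H-2$. Let $W_1,W_2$ be the images of these ties under $T^{\theta+1}$.

Assume that stage $k$ is complete. We construct routes in $a'(0)$. Every fiber of $A'$ crosses the letters $a$ within the core. So it can follow any route of stage $k$ in a letter $a(n)$, with the times shifted by $n$. Mark one tie of $a'(0)$ in each passage through a disk of $N_k$, and call these ties \emph{junctions}. They miss all boxes of order at most $k$.

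Call a jump of order $k+1$ at step $t$ \emph{admissible} if $|y-t|\ge R$ along its arc and $t-n$ is idle at stage $k$ for every letter $a(n)$ which the arc meets. For a letter crossed completely, the second condition follows from the first. The box of an admissible jump misses the boxes of order $k$ by idleness. It misses those of lower order because $R-1>H_{k-1}$ when $k\ge2$.

A point may wait at a junction or a rest. It may also perform the following operations, in which every new jump is admissible.

\emph{Climbing $a(n)$.} Suppose that $[t,t+R]\subseteq n+[R+1,\theta]$ and that the point is at the bottom junction at time $t$. Take $t_0,t_1$ from (2) for the interval $[t-n,t-n+R]$. The point jumps to $s^-$ at step $n+t_0-1$, follows the climb, and jumps from $s^+$ to the top junction at step $n+t_1$. It arrives by time $t+R$.

\emph{Descending $b(n)$.} Suppose that $t\le n+\theta$ and that the point is at the top junction at time $t$. If $t+R\le n+m$, it jumps to the next junction at step $t$. Otherwise it jumps at step $t$ to the rest given by Lemma~\ref{rest} for $y_0=t+R-n$. It waits there and jumps to the next junction at step $t+3R$.

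\emph{Touring $a(n)$.} At step $n+\theta$ the point jumps back from the top junction to the start of a chosen tour. It follows the tour and jumps to the top junction at step $n+H+R$.

We now construct the new climbs. Let $\ell=5R(\lfloor H/m\rfloor+1)+4$, so that $\ell\le10RH/m$. By \eqref{num}, the interval $[H+R-m,\theta]$ contains an interval of length $\ell$ with integer endpoints which misses $(-R,R+1)+m\Z$. Its translates by $m\Z$ are pairwise disjoint. Let $I$ be any of these translates contained in $[H+R,\theta']$. For each $n\in m\Z$, the interval $I-n$ lies in one of
\[
[H+R,\infty),\qquad[R+1,\theta],\qquad(-\infty,-R].
\]
Accordingly we call $a(n)$ \emph{past}, \emph{current} or \emph{future}. The index $0$ is past and the index $(2Q+G)m$ is future. So the current letters lie in the initial word $(ab)^{2Q+G}$, and there are at most $\lfloor H/m\rfloor+1$ of them.

The new positions $s^-$ and $s^+$ are the old ones in the first and last letters of $a'$. At step $t_0=\min I+1$, jump from $s^-$ over all past letters, to the bottom junction of the first letter $a(n)$ which is not past. Climb each current letter in turn and descend the letter $b$ following it. This takes at most $5R$ steps per letter. From the bottom junction of the first future letter, jump to $s^+$. The first and last jumps are admissible by (H1). The route arrives at a time $t_1\le\max I-1$, and we make no other jumps during $I$. Every interval of length $R'=3H$ in $[R'+1,\theta']$ contains such an $I$. This proves (2).

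Next we construct the new tours. Label the $\kappa'$ passes by the words $v\in\{1,\dots,\kappa\}^{L+1}$. Each pass has the letters $a(n_i)$, where $n_i=(2Q+G+i)m$ for $0\le i\le L$. The tour $v$ starts at time $\theta'+1$ at the initial junction of pass $v$. All heights after this junction are at least $n_0=\theta'+R'$. For $i=0,\dots,L$ it does the following within that pass:
\begin{itemize}
\item it climbs $a(n_i)$ during $n_i+[\theta-R,\theta]$;
\item it tours $a(n_i)$, using tour number $v(i)$;
\item if $i<L$, it jumps along $b(n_i)$ at step $n_i+H+R+1$.
\end{itemize}
It then waits forever. These operations fit together, because $n_i+H+R+2\le n_{i+1}+\theta-R$ by \eqref{num}. The first jump occurs after step $\theta'$, and the last at step $H'-m+R<H'$. If two words differ at $i$, then the two tours are separated by $W_1$ and $W_2$ while they tour $a(n_i)$.

Finally, the climbs occupy disjoint time intervals ending by time $\theta'$. The tours take place after $\theta'$, in pairwise disjoint passes. Each route makes at most one jump per step. So the new boxes are pairwise disjoint, and no route is disturbed by the jumps of another. This proves (1) and (3).
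\end{proof}

The boxes are pairwise disjoint and, by (1), they accumulate only at the poles. Hence the product $\Phi$ of all the pushes is an orientation preserving homeomorphism of $\Sp$. Put $h=T\circ\Phi$. Then $h(Y)=Y$.

\begin{prop}\label{entropy}
The entropy of $h|Y$ is positive.
\end{prop}
\begin{proof}
Each tour of stage $k$ occurs inside a tour of stage $k+1$. So between the times $\theta_k+1$ and $H_k$ it is followed by an $h_{k+1}$-orbit in $Y$. This orbit segment lies in $\{|y|\le H_k\}$, where $h=h_{k+1}$, because $|y|\ge3H_k-1$ on the boxes of order at least $k+2$. As $H_k-\theta_k\le m_k$, the set $Y$ contains $\kappa_k$ points which are $(m_k,\eps)$-separated, for any $\eps<\operatorname{dist}(W_1,W_2)$. By \eqref{rate},
\[
\frac{\log\kappa_k}{m_k}\ge\frac{\log2}{m_1}\prod_{i\ge1}(1-2^{-i})>0 .\qedhere
\]
\end{proof}

\section{Infinitely Connected Case}\label{general}
It remains to pinch the gaps of $Y$. A \emph{$k$-chord} is an arc in a tie of a lifted band of $N_k$ which meets $Y$ exactly in its two endpoints. A \emph{chord} is a $k$-chord for some $k$, and its \emph{depth} is the largest such $k$. The depth is finite because ties become short. By Lemma~\ref{next}(3), a $k$-chord which meets a lifted band of $N_j$, where $j\le k$, is a $j$-chord.

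\begin{lem}\label{chords}
Distinct chords are disjoint. If $\gamma$ is a chord of depth $k$ in a lifted band $\Delta$ of $N_k$, then $h^n(\gamma)$ is a chord of depth $k$ in $T^n\Delta$ for every $n\in\Z$.
\end{lem}
\begin{proof}
Two chords which meet lie in a common tie. There they are closures of gaps of a Cantor set, so they coincide.

Suppose that $\gamma$ meets a box of order $j$. If $j>k$, then $\gamma$ is not a $j$-chord. So it meets the band of this box only where $\chi_j=0$, and the push fixes it. If $j\le k$, then $\gamma$ is a $j$-chord and $\chi_j$ is constant on it. The push slides $\gamma$ along the fibers to another gap of a tie. The box is crossed from end to end by the part of $\Delta$ containing $\gamma$, so the image is a $k$-chord in $\Delta$. The same reasoning applies to inverse pushes. Thus $\Phi^{\pm1}$ keep $\gamma$ in $\Delta$ and preserve its depth, and the lemma follows.
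\end{proof}

For each $k$, choose a finite family $\mathcal T_k$ of ties of lifted bands of $N_k$. We include both ends of every band that meets $\{|y|\le k\}$, and enough further ties to cut these bands into short rectangles. The lift of $N_k$, with the poles, is thereby divided into finitely many closed \emph{pieces}: short rectangles, disks, and two remainders near the poles. We arrange that the spherical diameters of the pieces tend to $0$ as $k\to\infty$.

Let $\mathcal G$ consist of all chords lying in ties of $\bigcup_k\mathcal T_k$, together with their images under all powers of $h$.

\begin{lem}\label{null}
$\mathcal G$ is a null family of pairwise disjoint arcs.
\end{lem}
\begin{proof}
By Lemma~\ref{chords}, the members are pairwise disjoint and each orbit tends to the poles in both directions. Fix $j$. A chord of depth less than $j$ cannot lie in a tie of $\mathcal T_k$ with $k\ge j$, and any one tie contains only finitely many such chords. So all but finitely many orbits in $\mathcal G$ consist of chords of depth at least $j$. These chords are uniformly small when $j$ is large.
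\end{proof}

\begin{proof}[Proof of Theorem B]
By Lemma~\ref{null} and Fact~\ref{cont}(5), collapsing the members of $\mathcal G$ gives a quotient map $q:\Sp\to\Sp$. Since $h$ permutes $\mathcal G$, there is a homeomorphism $g$ with $gq=qh$. It preserves orientation because $h$ does. Put $K=q(Y)$. The map $q|Y$ is at most two-to-one, so $g|K$ has positive entropy by Proposition~\ref{entropy} and Fact~\ref{bowen}.

We show that $K$ is locally connected. If $\tau\in\mathcal T_k$, then $q(Y\cap\tau)$ is connected, being the image of the shortest subarc of $\tau$ containing $Y\cap\tau$. Let $\Pi$ be a piece of stage $k$. By Fact~\ref{cont}(3), every component of $Y\cap\Pi$ meets one of the finitely many ties bounding $\Pi$. Hence $q(Y\cap\Pi)$ is a finite union of continua. These continua are small for large $k$, since $q$ is uniformly continuous. By Fact~\ref{cont}(4), the continuum $K$ is locally connected and is not indecomposable.

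Suppose that $K$ contains an indecomposable continuum $M$. Only countably many points of $K$ are images of chords in $\mathcal G$, so some composant $\mathcal C$ of $M$ contains none of them. The preimage of each continuum in $\mathcal C$ is a continuum in $Y$. Hence the closure of $q^{-1}(\mathcal C)$ is a subcontinuum of $Y$, and $q$ maps it onto $M$. By Fact~\ref{cont}(2), it contains an indecomposable continuum which maps onto $M$. By Proposition~\ref{tame}, that continuum is $Y$. Thus $M=K$, which is impossible. So $K$ is hereditarily decomposable.
\end{proof}

\section{Final Remarks and Problems}
By Theorem A, no homeomorphism of positive entropy of the Cantor fan or of the Lelek fan extends to the plane, however the fan is embedded. The same theorem shows that the continuum $K$ of Theorem B has infinitely many complementary domains and is not an attractor.

The example uses two features which are unavailable in more rigid settings. The pushes near the poles move points over very long arcs, with no control on distortion. Moreover, the gaps that we pinch are wandering. We do not know whether a continuum as in Theorem B can be invariant under a $C^1$ diffeomorphism, or under an area preserving homeomorphism.

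Finally, the homeomorphism $g$ is far from expansive, so the example does not decide Kato's question \cite{kato2} whether every continuum with an expansive homeomorphism contains an indecomposable continuum. It does show that a proof of this for plane continua cannot rest on positive entropy alone, even when the homeomorphism extends to the sphere.

\end{document}
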